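# Election Inversions and the Size of Districts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A party can win an election held in districts while losing the popular vote. We study how the probability of such an inversion depends on the populations of the districts and on their number. That population inequality raises this probability was known for three districts with uniform vote shares. We prove it for any number of districts: with equal seats, the inversion probability is Schur-convex in populations, so equal districts minimize it. The result holds for finite electorates under the two standard voting cultures, for their large-population limits, and for every symmetric log-concave distribution of vote shares. It can fail without log-concavity. In both standard limit models, we also prove that the inversion probability with an odd number of equal districts strictly increases in that number. The two results give sharp bounds on the risk of electing the popular-vote loser.

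## 1. Introduction

Many elections count votes in two stages. Voters choose a winner in each district, and the district results determine the overall winner. Because the second stage ignores the size of each victory, the party with fewer votes can prevail. Such *inversions* occurred in the United Kingdom in 1951, in New Zealand in 1978 and 1981, and in the U.S. presidential elections of 2000 and 2016.

A traditional safeguard is to require equal populations in districts with equal representation, as the U.S. Supreme Court did in *Reynolds v. Sims* (1964). Equal populations do not eliminate inversions. Do they make inversions as unlikely as possible?

The probability of an inversion has been studied since May (1948), mostly for equal districts. Kaniovski and Zaigraev (2018) showed that it increases with population inequality when there are three districts and vote shares are uniform. To our knowledge, the question has remained open for more than three districts. The effect of the number of districts has a similar status. Computations and simulations show the probability rising toward a limit (Feix et al., 2004; Lepelley et al., 2011), but we know of no proof that it always rises. This paper answers both questions.

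Our first result is a transfer principle. Moving voters from a larger district to a smaller one with at least as many seats never raises the inversion probability, whatever the populations and seats of the other districts (Theorem 1). With equal seats, the probability is therefore Schur-convex in populations (Theorem 2). The proof does not compute the probability. It treats the other districts as setting a random cutoff that the two affected districts must clear to carry the popular vote.

Our second result holds populations equal and varies the number of districts. We express the inversion probabilities for all odd numbers of districts through the moments of a single function. The shape of this function shows that adding two districts always makes an inversion more likely (Theorem 3).

## 2. The Model

Two parties compete in $N\ge3$ districts. District $d$ has population $n_d>0$ and awards $w_d>0$ seats to its local winner. Let $Y_d$ be the first party's vote margin there, and write $s_d=\operatorname{sgn}Y_d$. The popular margin is $S=\sum_dY_d$. The seat outcome is
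$$f(\mathbf s)=\operatorname{sgn}\Big(\sum_d w_ds_d\Big),$$
and a fair coin resolves a tie in seats. The inversion probability is
$$P(\mathbf n)=\frac{1-C(\mathbf n)}2,\qquad C(\mathbf n):=\mathbb E[f(\mathbf s)\operatorname{sgn}S].$$
Margins are independent across districts and follow one of four models.

**Finite electorates.** In the first two models, $N$ and every $n_d$ are odd, which rules out tied votes.

- *Impartial culture (IC).* Each voter independently supports either party with probability $1/2$.
- *Impartial anonymous culture (IAC).* The margin $Y_d$ is uniform on $\{-n_d,-n_d+2,\dots,n_d\}$.

**Large electorates.** In the other two models, $N$ may be odd or even and populations are positive reals.

- *Gaussian model.* $Y_d=\sqrt{n_d}\,X_d$, where the $X_d$ are standard normal. This is the limit of IC.
- *Share model.* $Y_d=n_dX_d$, where the $X_d$ have a common log-concave density that is symmetric about zero. The uniform density on $[-1,1]$ gives the limit of IAC, which we call *May's model*.

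**Population inequality.** Suppose $n_1>n_2$. A *transfer* from district 1 to district 2 replaces $(n_1,n_2)$ by $(n_1-\delta,n_2+\delta)$, where $0<\delta\le(n_1-n_2)/2$. In finite electorates, $\delta$ is even. We write $\Delta$ for the change that the transfer causes in any quantity.

A profile $\mathbf n$ *majorizes* $\mathbf n'$ if they have the same total and, for every $j$, the $j$ largest districts of $\mathbf n$ hold at least as many voters as those of $\mathbf n'$. The function $P$ is *Schur-convex* if $P(\mathbf n)\ge P(\mathbf n')$ whenever $\mathbf n$ majorizes $\mathbf n'$.

## 3. Population Transfers

We first separate districts 1 and 2 from the rest of the electorate, then study each part, and finally combine them. Throughout this section, $w_1\le w_2$. All proofs are in the Appendix.

**Sweeps and splits.** Let $U=|Y_1|$ and $V=|Y_2|$. With probability $1/2$, one party sweeps the two districts and leads in them by $U+V$. Otherwise the districts split, and the net lead is $|U-V|$. Define
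$$A(y):=\Pr(|U-V|>y),\qquad B(y):=\Pr(U+V>y).$$

**The cutoff.** Let $R=\sum_{d\ge3}Y_d$ and $\sigma=(s_3,\dots,s_N)$. A party that trails by $y$ in the other districts wins the popular vote exactly when its lead in districts 1 and 2 exceeds $y$. To describe its prospects in seats, set
$$f_+=f(1,1,\sigma),\qquad f_0=\frac{f(-1,1,\sigma)+f(1,-1,\sigma)}2,\qquad g=\frac{f(-1,1,\sigma)-f(1,-1,\sigma)}2,$$
and
$$a(y):=\mathbb E[f_0\mid R=-y],\qquad b(y):=\mathbb E[f_+\mid R=-y],\qquad k(z):=\mathbb E[g\operatorname{sgn}(z+R)].$$
Thus $a$ and $b$ are the trailing party's expected seat outcomes after a split and after a sweep in its favor. A transfer changes none of $a$, $b$, and $k$.

**Lemma 1.** *For any transfer,*
$$2\Delta C=\mathbb E\big[a(|R|)\,\Delta A(|R|)+b(|R|)\,\Delta B(|R|)\big]+\Delta\,\mathbb E[k(V-U)].$$

**The other districts.** Log-concavity ensures that a larger vote deficit is worse news about seats.

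**Lemma 2.** *For $y>0$, we have $a(y)\le\min\{0,b(y)\}$. The function $b$ is nonincreasing, and $k$ is nondecreasing.*

**The two affected districts.** A transfer has the same four effects in every model.

**Lemma 3.** *For any transfer and every $y>0$:*

1. $\Delta A(y)\le0$;
2. $\Delta A(y)+\Delta B(y)\le0$;
3. $\int_0^y\Delta B(z)\,dz\ge0$;
4. *$V-U$ weakly increases in the sense of first-order stochastic dominance.*

Part 1 says that splits produce smaller leads. They are then less likely to give the popular vote to a party that probably lacks the seats.

Sweeps are more delicate. Overcoming a small deficit tends to align votes with seats, whereas overcoming a large one can create an inversion. Part 3 says that sweeps become cumulatively better at overcoming small deficits. Part 2 says that any harm at large deficits is offset by the change in splits. These effects combine to give the transfer principle.

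**Theorem 1.** *In each of the four models, if $n_1>n_2$ and $w_1\le w_2$, then a transfer from district 1 to district 2 weakly lowers the inversion probability.*

The theorem covers weighted systems such as an electoral college, since it places no restriction on the seats of the other districts.

## 4. Equal Districts

From now on, every district has one seat. Theorem 1 then applies to every pair of districts.

**Theorem 2.** *In each of the four models, $P$ is Schur-convex. For a given total population, it is minimized by districts that are as equal as possible. In the Gaussian and share models, equal populations are the unique minimizer.*

Two examples show what the conclusion depends on.

**Example 1.** The comparison need not hold at each popular margin. Consider nine voters under IC. Of the 126 possible four-voter minorities, 27 win the election under populations $(3,3,3)$, but only 21 win under $(7,1,1)$. Unequal districts thus do better in the closest elections. They also allow eight smaller minorities to win, and the overall inversion probabilities are $54/512$ and $58/512$, respectively.

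**Example 2.** Log-concavity cannot be dropped. Let $N=3$ and $Y_d=n_dX_d$, with $X_d$ uniform on $\{\pm0.05,\pm0.11\}$. An inversion requires one absolute margin to exceed the sum of the other two, and it then has conditional probability $1/4$. Three of the eight patterns of absolute margins qualify under equal populations. Only one qualifies under populations proportional to $(3,3,4)$. Inequality therefore lowers the inversion probability from $3/32$ to $1/32$. All comparisons are strict, so the example survives spreading each atom over a short interval.

## 5. The Number of Districts

Let $P_N$ be the inversion probability with an odd number $N$ of equal districts, in either the Gaussian model or May's model.

**A moment formula.** Let $\psi(t)=\mathbb E[e^{it|X_1|}]$. Its real part $\varphi(t)$ is the characteristic function of $X_1$. For $x\in(0,1)$, define
$$H(x):=\sqrt{1-x^2}\int_{\{t>0:\ |\varphi(t)|<x<|\psi(t)|\}}\frac{dt}{t\sqrt{x^2-\varphi(t)^2}}.$$
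This function does not depend on $N$.

**Lemma 4.** *Let $\kappa_N=(N+1)2^{-N}\binom N{(N+1)/2}$. For every odd $N$,*
$$1-2P_N=\frac{2\kappa_N}{\pi}\int_0^1\frac{x^N}{\sqrt{1-x^2}}\,H(x)\,dx.$$

As $N$ grows, the weight in this formula shifts toward $x=1$. We show that this is where $H$ is smallest.

**Theorem 3.** *In the Gaussian model and in May's model, $P_N<P_{N+2}$ for every odd $N\ge3$.*

**Sharp bounds.** The first term and the limit of each sequence are known (May, 1948; Feix et al., 2004; Kikuchi, 2016).

| Model | $P_3$ | $P_\infty=\lim P_N$ |
|---|---|---|
| May's | $1/8$ | $1/6$ |
| Gaussian | $\frac34-\frac3\pi\arcsin\frac1{\sqrt3}\approx0.162$ | $\frac1\pi\arccos\sqrt{2/\pi}\approx0.206$ |

Theorems 2 and 3 turn these values into bounds.

**Corollary 1.** *In either model, for every odd $N\ge3$ and every population profile, $P_3\le P_N<P_\infty$ and*
$$P_N\le P(\mathbf n)\le\frac12-\frac1{2^N}\binom{N-1}{(N-1)/2}.$$
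*None of these bounds can be improved.*

In May's model, for example, no choice of populations and odd $N\ge3$ brings the risk of an inversion below $1/8$. Equal populations always keep it below $1/6$.

## 6. Discussion and Related Literature

Equal populations minimize the chance that the popular-vote loser wins, and the remaining risk grows with the number of districts. These conclusions evaluate a system before partisan geography is known: margins are independent and favor neither party. We do not treat partisan leanings or national swings, and Theorem 3 concerns only the two classical large-electorate models.

**Unequal districts.** The closest work is Kaniovski and Zaigraev (2018), whose result on population inequality is the three-district case of Theorem 2 in May's model. Lepelley et al. (2014) also compute inversion probabilities for three unequal districts, and Zaigraev and Kaniovski (2020) extend the three-district analysis to other majority thresholds. Kaniovski and Zaigraev (2021) obtain large-population limits in binomial models with unequal districts. Our results order population profiles for any number of districts, including in finite electorates.

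**Equal districts.** May (1948), Feix et al. (2004), Lepelley et al. (2011), and Kikuchi (2016) provide exact values, numerical estimates, and limits. Theorem 3 proves the monotonicity visible in their numbers.

**Voting weights.** Penrose (1946), Felsenthal and Machover (1999), and Barberà and Jackson (2006) take populations as given and choose weights to equalize influence or improve expected welfare. We take the weights as given and study the probability of overturning a majority.

**Log-concavity and majorization.** Lemma 2 rests on Efron's (1965) monotonicity theorem. In the share model, part 2 of Lemma 3 is the two-variable case of Proschan's (1965) peakedness theorem. An inversion depends jointly on the sum of the margins and on their signs, which is why we need separate comparisons for sweeps and splits.

## Appendix: Proofs

In every model, each margin has a symmetric log-concave density, or a symmetric log-concave mass function on the odd integers. Convolution preserves these properties. Hence the density or mass function $r$ of $R$ is nonincreasing on the positive part of its support. Conditional expectations given $R$ are taken where $r>0$.

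We use the following result.

**Efron's theorem.** *Let $Z_1,\dots,Z_m$ be independent, all with log-concave densities or all with log-concave mass functions on the integers. If $\Phi$ is bounded, measurable, and nondecreasing in each coordinate, then $\mathbb E[\Phi(Z_1,\dots,Z_m)\mid\sum_jZ_j=z]$ is nondecreasing in $z$.*

We write $T_m$ for a simple symmetric random walk after $m$ steps and $p_m(y)=\Pr(T_m=y)$. For odd $m$ and odd $1\le y\le m$,
$$\frac{p_m(y+2)}{p_m(y)}=\frac{m-y}{m+y+2}.\tag{1}$$

**Proof of Lemma 1.** Write $f=\bar f+g\cdot(s_2-s_1)/2$, where $\bar f=f$ on sweeps and $\bar f=f_0$ on splits. The signs $s_1,s_2$ are independent fair coins, independent of $U$, $V$, and the other districts. Almost surely $R\ne0$ and $S\ne0$.

Condition on $R=-y<0$. The contributions to $\mathbb E[\bar f\operatorname{sgn}S]$ are as follows.

- A sweep by the first party contributes $\frac14b(y)(2B(y)-1)$.
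- A split contributes $\frac12a(y)(A(y)-1)$, because $Y_1+Y_2$ is then equally likely to be $|U-V|$ or $-|U-V|$.
- A sweep by the second party forces $S<0$, so its contribution does not depend on $n_1$ or $n_2$.

Reversing all margins leaves $\bar f\operatorname{sgn}S$ unchanged, so conditioning on $R=y$ gives the same total.

Finally, $g(-\sigma)=g(\sigma)$, so $k$ is odd. The term involving $g$ therefore contributes
$$\tfrac14\mathbb E[k(V-U)]-\tfrac14\mathbb E[k(U-V)]=\tfrac12\mathbb E[k(V-U)].$$
Taking differences gives the formula. ∎

**Proof of Lemma 2.** Both $f_0$ and $f_+$ are nondecreasing in $Y_3,\dots,Y_N$. By Efron's theorem, applied to $(Y_d+1)/2$ in finite electorates, $a$ and $b$ are nonincreasing. Since $f_0(-\sigma)=-f_0(\sigma)$, the function $a$ is odd. Hence $a(y)\le0$ for $y>0$. Since $f_0\le f_+$, we have $a\le b$. Finally, $w_1\le w_2$ implies $g\ge0$, so $k$ is nondecreasing. ∎

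**Proof of Lemma 3.** We use the identities
$$A(y)+B(y)=2\Pr(|Y_1+Y_2|>y),\qquad\int_0^yB(z)\,dz=\mathbb E\min\{U+V,y\}.$$
In each model, $|Y_d|$ is stochastically increasing in $n_d$. Under IC this follows because the ratio (1) increases in $m$, and in the other models it is immediate. Independence then gives part 4.

We prove parts 1–3 model by model. In finite electorates, it suffices to take $\delta=2$. Under IC and in the Gaussian model, a transfer preserves the law of $Y_1+Y_2$. There $\Delta A+\Delta B=0$, so part 1 implies parts 2 and 3.

*Share model.* Write $n_1=p+q$ and $n_2=p-q$. A transfer fixes $p$ and lowers $q\ge0$.

Let $\xi,\eta$ be independent with a common log-concave density. Given $\xi+\eta$, the difference $\xi-\eta$ has a symmetric log-concave, hence unimodal, density. Shifting such a density farther from zero weakly reduces its mass on $[-y,y]$. Since
$$n_1\xi-n_2\eta=p(\xi-\eta)+q(\xi+\eta),$$
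the probability $\Pr(|n_1\xi-n_2\eta|>y)$ is nondecreasing in $q\ge0$. Taking $(\xi,\eta)=(|X_1|,|X_2|)$ gives part 1. Taking $(\xi,\eta)=(X_1,-X_2)$ gives part 2.

For part 3, take $(\xi,\eta)=(|X_1|,|X_2|)$ again. Then
$$\mathbb E\min\{U+V,y\}=\mathbb E\min\{p(\xi+\eta)+q(\xi-\eta),\,y\}.\tag{2}$$
This is concave and even in $q$, so it is nonincreasing for $q\ge0$.

*Gaussian model.* Write $(|X_1|,|X_2|)=\rho(\cos\theta,\sin\theta)$, where $\theta$ is uniform on $(0,\pi/2)$ and independent of $\rho$. With $\gamma=\arctan\sqrt{n_2/n_1}$,
$$U+V=\rho\sqrt{n_1+n_2}\,\cos(\theta-\gamma).$$
A transfer moves $\gamma$ toward $\pi/4$. This weakly raises $\Pr(|\theta-\gamma|<c)$ for every $c$, and strictly raises it on an interval of $c\in(0,\pi/2)$. Since $\rho$ has full support, $\Delta B(y)>0$ for every $y>0$. Part 1 follows.

*IC.* Let $n=n_1+n_2$. Because $U-V$ is even, it suffices to consider odd $y>0$. For odd $m<n$, let $Q(m)=\Pr(T_m<0,\ T_n>y)$. The probability of a split with $Y_1+Y_2>y$ is
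$$A(y)/4=Q(n_1)+Q(n_2).$$
The signs of $T_m$ and $T_{m+2}$ can differ only if $T_{m+1}=0$, an event of probability $p_m(1)$. On this event, $T_m$ and $T_{m+2}$ are independent fair signs. With $Z=T_n-T_{m+2}$, which is odd,
$$Q(m+2)-Q(m)=\frac{p_m(1)}4\big[\Pr(Z-1>y)-\Pr(Z+1>y)\big]=-\frac{p_m(1)\,p_{n-m-2}(y)}4.$$
Setting $i=n_1-2$ and $j=n_2$, we obtain
$$\Delta A(y)=p_i(1)p_j(y)-p_j(1)p_i(y).$$
By (1), $p_m(y)/p_m(1)$ is nondecreasing in odd $m$. Since $i>j$, we get $\Delta A(y)\le0$.

*IAC.* Write $U=2I-1$ and $V=2J-1$, where $I$ and $J$ are uniform on $\{1,\dots,i\}$ and $\{1,\dots,j\}$, and $i\ge j+2$. The transfer replaces $(i,j)$ by $(i-1,j+1)$.

For part 1, we show that $\Pr(|I-J|\ge h)$ does not rise for any integer $h\ge1$.

- Suppose $h\ge i-j$. Deleting the value $I=i$ removes $(i-h)^+$ pairs with $|I-J|\ge h$. Adding the value $J=j+1$ creates only $(j+1-h)^+$ such pairs. The total number of pairs rises, so the probability does not.
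- Suppose $h<i-j$. Both before and after the transfer, each value of $J$ has exactly $\min\{2h-1,J+h-1\}$ values of $I$ with $|I-J|<h$. This count is nondecreasing in $J$, so adding $J=j+1$ weakly raises its average. Dividing by $i-1$ rather than $i$ raises $\Pr(|I-J|<h)$ further.

For the other parts, the law of $I+J$ is symmetric and has the same support before and after the transfer. The mass of the $h$th point from the nearer end changes from
$$\frac{\min\{h,j\}}{ij}\qquad\text{to}\qquad\frac{\min\{h,j+1\}}{(i-1)(j+1)}.$$
It falls for $h\le j$ and rises for $h>j$. Thus the distance of $I+J$ from its center decreases stochastically. By symmetry, the expectation of every concave function of $I+J$ weakly rises, which gives part 3.

The margins $Y_1,Y_2$ are uniform on $2i$ and $2j$ equally spaced points. Applying the same comparison twice takes these sizes to $2i-2$ and $2j+2$, and gives part 2. ∎

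**Proof of Theorem 1.** Write $b=b^+-b^-$ for the positive and negative parts. Then
$$a\,\Delta A+b\,\Delta B=b^+\Delta B-b^-(\Delta A+\Delta B)+(a+b^-)\Delta A.$$
Lemma 2 gives $a+b^-\le0$. By parts 1 and 2 of Lemma 3, the right side is at least $b^+\Delta B$. Lemma 2 and part 4 give $\Delta\,\mathbb E[k(V-U)]\ge0$. Hence, by Lemma 1,
$$2\Delta C\ge\mathbb E\big[b^+(|R|)\,\Delta B(|R|)\big].$$

The function $G=b^+r$, taken to be zero where $r=0$, is nonnegative and nonincreasing for $y>0$. In large electorates, the set $\{y>0:G(y)>c\}$ is therefore an interval with endpoints $0$ and $y_c$, where $y_c=0$ if the set is empty. Fubini's theorem and part 3 give
$$\Delta C\ge\int_0^\infty G(y)\,\Delta B(y)\,dy=\int_0^\infty\left(\int_0^{y_c}\Delta B(y)\,dy\right)dc\ge0.\tag{3}$$

In finite electorates, the integrals over $y$ become sums over positive odd integers. Since $U+V$ is even, the sum of $\Delta B$ over $1,3,\dots,z$ equals $\frac12\int_0^{z+1}\Delta B\ge0$, and the same argument applies. In all cases $\Delta P=-\Delta C/2\le0$. ∎

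**Proof of Theorem 2.** If $\mathbf n$ majorizes $\mathbf n'$, then finitely many transfers and permutations take $\mathbf n$ to $\mathbf n'$. For integer vectors, unit transfers suffice (Marshall et al., 2011, Chapters 2 and 5). In finite electorates, we apply the latter fact to $((n_d+1)/2)_d$. Theorem 1 gives Schur-convexity. The most equal profile is majorized by every other, so it minimizes $P$.

For uniqueness, we show that (3) is strict for a transfer out of a largest district.

First, $b(0+)>0$. If $N=3$, then $b=1$. If $N\ge4$, the functions $r$, $ra$, and $rb$ are finite linear combinations of convolutions of bounded integrable functions, so they are continuous. Also, $a(0)=0$. A sign pattern with $\sum_{d\ge3}s_d\in\{-1,0\}$ has $f_+>f_0$. It contains both signs, so it has positive conditional probability given $R=0$. Thus $b(0)>a(0)=0$.

In the Gaussian model, $\Delta B>0$ on $(0,\infty)$ and $G>0$ near zero, so (3) is strict.

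In the share model, let $L\le\infty$ be the upper endpoint of the support of $X_1$. Fix $0<y<(n_1+n_2)L$, and let $q>0$ be its value before the transfer. The event $|p(\xi+\eta)-y|<q|\xi-\eta|$ has positive probability. On this event, lowering $q$ strictly raises the integrand in (2), averaged over the exchange of $\xi$ and $\eta$. Hence $\int_0^y\Delta B>0$.

It remains to find $y_1<(n_1+n_2)L$ with $r(y_1)<r(0)$. Then $G(y_1)<G(0+)$, every level $c$ between these values has $0<y_c\le y_1$, and (3) is strict. If $L=\infty$, such a point exists because $r$ is integrable.

If $L<\infty$, let $\lambda=L\max_{d\ge3}n_d$, so that $\lambda<(n_1+n_2)L$. We claim that $r(y)<r(0)$ for every $y>\lambda$, and induct on the number of summands in $R$. The claim is clear for one summand. For the inductive step, write the densities of the previous sum and the new summand as mixtures of indicators of their level sets, $[-u,u]$ and $[-v,v]$. Always $v\le\lambda<y$, and by induction $0<u<y$ for a positive measure of levels. Shifting one interval by $y$ never increases their overlap, and it strictly reduces the overlap when $u,v>0$ and $y>|u-v|$. This proves the claim. ∎

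**Proof of Lemma 4.** Normalize $n_d=1$ and let $M=\sum_ds_d$. Dirichlet's integral and bounded convergence give
$$1-2P_N=\lim_{T\to\infty}\frac2\pi\int_0^T\mathbb E[\sin(tS)\operatorname{sgn}M]\,\frac{dt}t.\tag{4}$$
For $t>0$, the imaginary part of $\psi(t)$ is $(1-\cos t)/t$ in May's model and $\sqrt{2/\pi}\,e^{-t^2/2}\int_0^te^{v^2/2}\,dv$ in the Gaussian model. Both are nonnegative, so $\psi=|\psi|e^{i\alpha}$ with $\alpha\in[0,\pi]$.

Given the signs, $e^{itS}$ has expectation $|\psi|^Ne^{i\alpha M}$. The expectation in (4) is therefore $|\psi|^Nh(\alpha)$, where $h(\alpha)=\mathbb E\sin(\alpha|M|)$. Since $M$ is odd, $h(\pi-\alpha)=h(\alpha)$. Outside the null set of $t$ where $\varphi(t)=0$, we may thus take $\alpha\in[0,\pi/2)$ with $\cos\alpha=|\varphi|/|\psi|$.

The product-to-sum formulas give
$$h'(\alpha)\cos\alpha+Nh(\alpha)\sin\alpha=\sum_{m=1,3,\dots,N}p_N(m)\big[(N+m)\cos((m-1)\alpha)-(N-m)\cos((m+1)\alpha)\big].$$
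By (1), the sum telescopes to $(N+1)p_N(1)=\kappa_N$. Solving this differential equation with $h(0)=0$, and substituting $x=|\varphi|/\cos\theta$, yields
$$|\psi|^Nh(\alpha)=\kappa_N\int_0^\alpha\frac{|\varphi|^N}{\cos^{N+1}\theta}\,d\theta=\kappa_N\int_{|\varphi|}^{|\psi|}\frac{x^N\,dx}{\sqrt{x^2-\varphi^2}}.$$
Insert this in (4). The integrand is nonnegative, so we may exchange the order of integration. ∎

**Proof of Theorem 3.** We have $\kappa_{N+2}/\kappa_N=(N+2)/(N+1)$. Lemma 4 then gives
$$P_{N+2}-P_N=\frac{\kappa_N}{\pi(N+1)}\int_0^1\frac{x^N\big[(N+1)-(N+2)x^2\big]}{\sqrt{1-x^2}}\,H(x)\,dx.$$
The fraction multiplying $H$ is the derivative of $x^{N+1}\sqrt{1-x^2}$, so it integrates to zero. It is positive below $x_N:=\sqrt{(N+1)/(N+2)}$ and negative above it. It therefore suffices to show that
$$H(x)>H(x_N)\ \text{ for }x<x_N,\qquad H(x)<H(x_N)\ \text{ for }x>x_N.\tag{5}$$

*Gaussian model.* Here $\varphi(t)=e^{-t^2/2}$. Write $|\psi(t)|^2=e^{-t^2+\ell(t^2)}$. Then
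$$e^{\ell(t^2)}=1+\frac2\pi\left(\int_0^te^{v^2/2}\,dv\right)^2=\frac4\pi\int_0^1\frac{e^{t^2(1+v^2)/2}}{1+v^2}\,dv.$$
The second equality is a classical identity: both sides equal one at $t=0$ and have the same derivative. By Hölder's inequality, $\ell$ is convex. Since $\ell(0)=0$, the ratio $\ell(z)/z$ is nondecreasing.

Put $x=e^{-z/2}$ and substitute $t^2=z(1+u^2)$ in the definition of $H$. This gives
$$H(x)=\sqrt{\frac{e^z-1}{z}}\int_{E_z}\sqrt{\frac{zu^2}{1-e^{-zu^2}}}\;\frac{du}{1+u^2},$$
where
$$E_z=\left\{u>0:\ \frac{u^2}{1+u^2}<\frac{\ell(z(1+u^2))}{z(1+u^2)}\right\}.$$
The set $E_z$ contains all small $u>0$, and it is bounded because $\psi(t)\to0$ as $t\to\infty$. It weakly expands as $z$ rises, and both square roots strictly increase in $z$. Thus $H$ is strictly decreasing in $x$, which gives (5).

*May's model.* Here $\varphi(t)=\sin t/t$ and $|\psi(t)|=|\varphi(t/2)|$. Write $x=\varphi(z)$ with $z\in(0,\pi)$, and note that $1/\pi<\varphi(2)<1/2$.

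*Step 1: $H$ is strictly decreasing on $[\varphi(2),1)$.* On this range, $z\le2$. Since $|\varphi(t)|\le1/\pi$ for $t\ge\pi$, the domain of integration is $(z,2z)$. With $D=1-\varphi^2$,
$$H(x)=\int_1^2\left(\frac{D(uz)}{D(z)}-1\right)^{-1/2}\frac{du}u.$$
We show that $D(uz)/D(z)$ strictly decreases in $z$. It suffices that the elasticity $\varepsilon(t)=tD'(t)/D(t)$ satisfy $\varepsilon(uz)<\varepsilon(z)$ for $1<u\le2$.

On $(0,\pi)$, the standard expansion $1-t\cot t=\sum_{j\ge1}c_jt^{2j}$ has all $c_j>0$. Differentiating the resulting series for $\cot t$ gives $t^2/\sin^2t-1=\sum_{j\ge1}(2j-1)c_jt^{2j}$. Hence
$$\frac2{\varepsilon(t)}=\frac{t^2/\sin^2t-1}{1-t\cot t}=\frac{\sum_j(2j-1)c_jt^{2j}}{\sum_jc_jt^{2j}}.$$
This is an average of $2j-1$ whose weights shift toward larger $j$, in the likelihood-ratio order, as $t$ rises. So $\varepsilon$ is positive and strictly decreasing on $(0,\pi)$. On $[\pi,4]$, both $\varphi$ and $\varphi'$ are nonpositive, so $\varepsilon\le0$. Since $uz\le4$, the step follows.

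*Step 2: $H(x)>1.2$ for $x<\varphi(2)$.* Now $z>2$. The domain of integration contains $(z,\pi)$, because $\varphi(t/2)\ge2/\pi>x$ there. On that interval, the Cauchy–Schwarz inequality gives
$$t|\varphi'(t)|=\frac{\sin t}t-\cos t\le\sqrt{1+t^{-2}}\le\frac{\sqrt5}2.$$
Substituting $v=\varphi(t)$ and using $x<1/2$,
$$H(x)\ge\frac{\sqrt3}2\cdot\frac2{\sqrt5}\int_0^x\frac{dv}{\sqrt{x^2-v^2}}=\frac\pi2\sqrt{\frac35}>1.2.$$

*Step 3: $H(x_3)<1.2$.* For $0<v<\pi/2$,
$$\varphi(v)^3\ge(1-v^2/6)^3\ge1-v^2/2+v^4/24\ge\cos v.$$
The arithmetic–geometric mean inequality then gives Wilker's (1989) inequality $\varphi(v)^2+\tan v/v\ge2$. Multiplying by $\cos^2v$ and setting $t=2v$, we obtain
$$t|\varphi'(t)|=\varphi(t)-\cos t\ge1-\varphi(t)^2\qquad(0<t<\pi).$$

At $x=x_3=2/\sqrt5$ we have $z<0.82$, because $\varphi(0.82)<0.892<x_3$. Substitute $\varphi(t)=x\cos\theta$ on $(z,2z)$. Since $\varphi(2z)=x\cos z$,
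$$H(x_3)\le\int_0^z\frac{\sqrt{1-x^2}}{1-x^2\cos^2\theta}\,d\theta=\arctan(\sqrt5\tan z)<\arctan2.4<1.2.$$

For $N\ge3$ we have $x_N\ge x_3>\varphi(2)$. Step 1 gives (5) for $x\ge\varphi(2)$. For $x<\varphi(2)$, the three steps give $H(x)>1.2>H(x_3)\ge H(x_N)$. ∎

**Proof of Corollary 1.** Theorem 3 gives $P_3\le P_N<P_\infty$. Theorem 2 gives $P_N\le P(\mathbf n)$, with equality at equal populations.

For the upper bound, normalize the total population to one. For all small $\epsilon>0$, the profile $(1-(N-1)\epsilon,\epsilon,\dots,\epsilon)$ majorizes $\mathbf n$. As $\epsilon\to0$, the sign of $S$ at this profile converges almost surely to $s_1$. Hence $C$ converges to
$$\mathbb E[s_1f(\mathbf s)]=\Pr\Big(\sum_{d\ge2}s_d=0\Big)=2^{-(N-1)}\binom{N-1}{(N-1)/2}.$$
Schur-convexity gives the upper bound, and these profiles show that it is sharp. ∎
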